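\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}
\newtheorem{note}[definition]{Note}
\newenvironment{proof}{\noindent{\it Proof:}\ }{\hfill$\Box$\par\medskip}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\def\F{\mathbb F}
\def\I{\mathbb I}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cO{\mathcal O}
\def\cK{\mathcal K}
\def\cF{\mathcal F}
\def\g{\mathfrak g}
\def\slt{\mathfrak{sl}_2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Mat}{Mat}
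\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{\bf Finite-dimensional irreducible modules\\
for the tetrahedron algebra\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over an algebraically closed field of characteristic $0$, the finite-dimensional irreducible modules for the tetrahedron algebra $\boxtimes$ are tensor products of evaluation modules. We classify the finite-dimensional irreducible $\boxtimes$-modules in every odd characteristic $p$. Each module determines a rational function $q$ and the polar part $\Theta$ of a traceless matrix of rational functions. For each pair $(q,\Theta)$ we construct all the corresponding modules, and we obtain their dimensions from the operator $(q^p-q)\,d/dt+\ad\Theta$. The classification from characteristic $0$ survives as the self-dual case. In characteristic $2$ we show that the problem contains the classification of irreducible triples of matrices.

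\bigskip
\noindent{\bf Keywords}. Tetrahedron Lie algebra, three-point loop algebra, $p$-character, gauge transformation.

\noindent{\bf 2020 Mathematics Subject Classification}. Primary: 17B50. Secondary: 17B10, 17B65, 17B67.
\end{abstract}

\section{Introduction}

The tetrahedron algebra $\boxtimes$ was defined by generators and relations by Hartwig and Terwilliger \cite{HT}. They gave a homomorphism $\psi$ from $\boxtimes$ to the three-point loop algebra $\slt(\cA)$, where $\cA=\F[t,t^{-1},(t-1)^{-1}]$, and proved it bijective in characteristic $0$. Hartwig \cite{Ha} classified the finite-dimensional irreducible $\boxtimes$-modules for $\F$ algebraically closed of characteristic $0$, using work of Davies \cite{Da} and of Date and Roan \cite{DR} on the Onsager algebra. Ito and Terwilliger \cite{IT} put the classification in the following form. The modules are the tensor products of evaluation modules $V_d(a)$ with distinct parameters $a$, and they are in bijection with their Drinfel'd polynomials. Each is self-dual, and each is unchanged under twisting by the Klein $4$-group $G\subseteq S_4$ \cite[Theorem 15.2, Corollaries 15.5 and 17.7, Section 18]{IT}. Neher, Savage and Senesi \cite{NSS} extended the classification to equivariant map algebras, again in characteristic $0$.

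In characteristic $p$, the closest results known to us concern other algebras. Jakeli\'c and Moura \cite{JM} classified the finite-dimensional irreducible modules for hyper loop algebras. For truncated current algebras, Chaffe and Topley \cite{CT} classified the irreducible modules with homogeneous $p$-character in the case of $\mathfrak{gl}_n$, and proved the Kac--Weisfeiler divisibility property in the case of $\slt$. Shi \cite{Shi} recently reduced the classification for any restricted Lie algebra of dimension less than $p$ to the reductive case. The algebras that arise from $\boxtimes$ are central extensions of truncated current algebras, with arbitrary $p$-characters, and their dimension exceeds $p$ whenever the extension is nontrivial.

\medskip
\noindent In this paper we remove the hypothesis of characteristic $0$, as far as this can be done. Let $\F$ be algebraically closed of characteristic $p>2$. We attach two invariants to a finite-dimensional irreducible $\boxtimes$-module. The {\it level} is a rational function $q\in\F(t)$ that vanishes at $0,1,\infty$. The {\it $p$-character} is an element $\Theta\in\slt(\F(t))/\slt(\cA)$. Every pair $(q,\Theta)$ occurs. At a point $a\in\F\backslash\{0,1\}$ the group $SL_2(\F[[t-a]])$ acts on the polar part of $\Theta$ by
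\[
\Theta\mapsto g^{-1}\Theta g+(q^p-q)\,g^{-1}g'.
\]
According to the orbit, we call $a$ {\it flat}, {\it split}, {\it exceptional} or {\it rigid}. All but finitely many points are flat. Our main result, Theorem \ref{thm:main}, says that the irreducible modules with invariants $(q,\Theta)$ are exactly the products
\[
W\otimes V_{d_1}(a_1)\otimes\cdots\otimes V_{d_N}(a_N),
\]
where the $a_i$ are distinct flat points, $1\le d_i\le p-1$, and $W$ is one of
\[
p^{\,\#\{\text{split points}\}}\Bigl(\frac{p+1}{2}\Bigr)^{\#\{\text{exceptional points}\}}
\]
modules that we construct. Each $W$ has dimension $p^r$, where $2r$ is the rank of the map
\[
\slt(\cA)\to\slt(\F(t))/\slt(\cA),\qquad x\mapsto (q^p-q)x'+[\Theta,x].
\]
We show that a module is self-dual if and only if $q=0$ and $\Theta=0$. We show that for each level there is exactly one $p$-character whose modules are invariant under $G$. The restriction $p\neq2$ is essential. For $p=2$ we do not give a classification; instead we embed the set of finite-dimensional irreducible modules for a free algebra of rank $3$ in the corresponding set for $\boxtimes$.

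One cannot reduce the problem to $\slt(\cA)$, because $\psi$ is not injective for any odd $p$ (Note \ref{note:kernel}). Injectivity is asserted for all characteristics other than $2$ in the arXiv version of \cite[Section 1]{E}. The argument there uses Onsager's basis for the algebra defined by the Dolan--Grady relations, and that step requires characteristic $0$. We prove instead that the kernel of $\psi$ acts centrally on every finite-dimensional module.

Several of our tools come from elsewhere. Section 2 follows \cite{HT} and Elduque \cite{E}. The cocycle calculation in Section 4 is the one behind Kassel's description of universal central extensions \cite{Kas}; see \cite{BT} for $\boxtimes$ in characteristic $0$, and \cite{EF} for related extensions in characteristic $p$. Induction from the stabilizer of an abelian ideal goes back to Weisfeiler and Kac \cite{WK}, and is also used in \cite{Shi}. The idea of keeping all stabilizers associative is borrowed from the character theory of algebra groups \cite{Is}. For constant $q$, the expression $q^p-q$ occurs in work on the center of affine Lie algebras in characteristic $p$; see \cite{BeT}, \cite{DL}.

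\section{The algebra $\boxtimes$ and the three-point loop algebra}

In this section we fix notation and take a first look at the kernel of $\psi$. The field $\F$ is algebraically closed of characteristic $p$, and $p$ is an odd prime except in Section 10. A prime denotes differentiation. We write $e,f,h$ for the usual basis of $\slt(\F)$, and we set $\I=\{0,1,2,3\}$.

\begin{definition}\label{def:tet}\rm \cite{HT}
The Lie algebra $\boxtimes$ has generators $x_{ij}$ ($i,j\in\I$, $i\ne j$) subject to the following relations, in which different letters denote different indices:
\begin{enumerate}
\item $x_{ij}+x_{ji}=0$;
\item $[x_{ij},x_{jk}]=2x_{ij}+2x_{jk}$;
\item $(\ad x_{ij})^3x_{k\ell}=4[x_{ij},x_{k\ell}]$.
\end{enumerate}
We write $T$ for the Lie algebra with the same generators and only the relations (i), (ii).
\end{definition}

Consider the column vectors $z_0=(1,t)$, $z_1=(1,0)$, $z_2=(1,1)$, $z_3=(0,1)$. Let $X_{ij}\in\slt(\cA)$ be the matrix that sends $z_i\mapsto-z_i$ and $z_j\mapsto z_j$. Thus $X_{ij}^2=1$, $X_{ji}=-X_{ij}$ and
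\begin{align*}
X_{12}&=2e-h, & X_{23}&=-2f-h, & X_{31}&=h,\\
X_{03}&=-2tf-h, & X_{01}&=h-2t^{-1}e, & X_{02}&=(1-t)^{-1}\bigl(2e-2tf-(1+t)h\bigr).
\end{align*}
These matrices satisfy (i)--(iii) by \cite[Proposition 6.5]{HT}; the identities have integer coefficients and so hold in any characteristic. We obtain a homomorphism $\psi:T\to\slt(\cA)$, $x_{ij}\mapsto X_{ij}$, which factors through $\boxtimes$. Let $K\subseteq T$ be its kernel.

Put $x=X_{12}$, $y=X_{23}$, $z=X_{31}$. Under $\psi$, the permutation $(1,2,3)$ of the indices corresponds to the automorphism of $\slt(\cA)$ given by $x\mapsto y\mapsto z\mapsto x$ and $t\mapsto1-t^{-1}$. We call this the {\it cyclic symmetry}. Let $\Omega_1,\Omega_2,\Omega_3$ be the subalgebras of $T$ generated by $\{x_{12},x_{03}\}$, $\{x_{23},x_{01}\}$, $\{x_{31},x_{02}\}$ respectively, and put $K_i=K\cap\Omega_i$.

\begin{lemma}\label{lem:K}
The sum $\psi(\Omega_1)+\psi(\Omega_2)+\psi(\Omega_3)$ is direct. Each $K_i$ is an ideal of $T$, and $K=K_1+K_2+K_3$.
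\end{lemma}
\begin{proof}
The space $\F[t]x+t\F[t]y+(t-1)\F[t]z$ is a subalgebra. It contains $X_{12}=x$ and $X_{03}=ty+(t-1)z$, so it contains $\psi(\Omega_1)$. In this space and its two cyclic images, the coefficient of $x$ ranges over $\F[t]$, $t^{-1}\F[t^{-1}]$ and $(1-t)^{-1}\F[(1-t)^{-1}]$. These three spaces are independent. By symmetry the same holds for $y$ and $z$, which proves the first assertion.

Let $\xi$ be a standard generator of $\Omega_j$, with $j\ne i$. The elements $w\in\Omega_i$ with $[w,\xi]\in\F\xi+\Omega_i$ form a subalgebra, which contains both generators of $\Omega_i$ by relation (ii). Hence $[\Omega_i,\xi]\subseteq\F\xi+\Omega_i$. It follows that $\Omega_1+\Omega_2+\Omega_3$ is stable under bracketing with every generator, and so equals $T$. Directness now gives $K=K_1+K_2+K_3$. Finally $[K_i,\xi]\subseteq K\cap(\F\xi+\Omega_i)=K_i$, because $\psi(\xi)\notin\psi(\Omega_i)$.
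\end{proof}

\section{Finite-dimensional $\boxtimes$-modules; the kernel of $\psi$}

The next result takes the place of the isomorphism theorem of \cite{HT}.

\begin{theorem}\label{thm:central}
The map $\psi$ is surjective. Every finite-dimensional representation $\pi$ of $T$ satisfies $[\pi(T),\pi(K)]=0$.
\end{theorem}
\begin{proof}
Let $H$ be the Lie algebra with generators $h,e_0,e_1,f_0,f_1$ and relations
\[
[h,e_i]=2\epsilon_ie_i,\qquad[h,f_i]=-2\epsilon_if_i,\qquad[e_i,f_j]=\delta_{ij}\epsilon_ih,
\]
where $\epsilon_0=-1$ and $\epsilon_1=1$. Give $e_i,h,f_i$ the degrees $1,0,-1$. Let $H^+$ and $H^-$ be the subalgebras generated by the $e_i$ and by the $f_i$. The space $H^-+\F h+H^+$ is stable under bracketing with the generators, so it equals $H$. In particular $H_0=\F h$.

There is a homomorphism $\eta:H\to T$ with $\eta(h)=x_{31}$ and
\[
e_1\mapsto\frac{x_{12}+x_{31}}2,\quad f_1\mapsto-\frac{x_{23}+x_{31}}2,\quad
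e_0\mapsto-\frac{x_{03}+x_{31}}2,\quad f_0\mapsto\frac{x_{31}-x_{01}}2 .
\]
Indeed, each relation to be checked involves only brackets of generators of $T$ that share an index. It is therefore a statement about the span of the $x_{ij}$, on which $\psi$ is injective. The images under $\psi$ of the four displayed elements are $e,f,tf,t^{-1}e$, and these satisfy the relations.

The image of $\psi\eta$ is $\slt(\F[t,t^{-1}])$. By the cyclic symmetry $\psi$ is surjective.

The map $\psi\eta$ preserves degrees if we give $t^ne,t^nh,t^nf$ the degrees $2n+1,2n,2n-1$. Its kernel $N$ is thus a graded ideal with $N_0=0$. Consequently $N^+=\sum_{i>0}N_i$ is an ideal of $H$. Since $\Omega_1\subseteq\eta(\F h+H^+)$, we have $K_1\subseteq\eta(N^+)$.

As $\pi$ is finite-dimensional, there is $n$ with $\pi\eta(N^+)=\pi\eta(N_1+\cdots+N_n)$. Choose $v\in H_{2n+1}$ and $w\in H_{-2n-1}$ with images $t^ne$ and $t^{-n}f$. Then $[v,w]=h$, because $H_0=\F h$. For $1\le i\le n$, the space $[w,N_i]$ lies in $N^+$ and has negative degree, so it is zero. Hence $\pi\eta(w)$ centralizes $\pi\eta(N^+)$. The centralizer of an ideal is an ideal, so $\pi\eta(h)=\pi(x_{31})$ centralizes $\pi\eta(N^+)$, and in particular $\pi(K_1)$.

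By Lemma \ref{lem:K}, the set $\{\xi\in T\mid[\pi(\xi),\pi(K_1)]=0\}$ is an ideal of $T$. By relation (ii), an ideal that contains one generator contains them all. So $\pi(K_1)$ is central in $\pi(T)$. The same holds for $K_2$ and $K_3$ by the cyclic symmetry.
\end{proof}

\section{Finite-dimensional irreducible $\boxtimes$-modules; the level}

In this section we describe the irreducible $\boxtimes$-modules as projective representations of $\slt(\cA)$. For $b\in\F(t)$, let $\res b$ be the sum of the residues of $b\,dt$ at the points of $\F\backslash\{0,1\}$.

\begin{definition}\label{def:level}\rm
A {\it level} is a function $q\in\F(t)$ with $q(0)=q(1)=q(\infty)=0$. A {\it representation of level $q$} is a linear map $\rho:\slt(\cA)\to\End(V)$, with $V$ finite-dimensional, that vanishes on $\slt(J)$ for some nonzero ideal $J$ of $\cA$ and satisfies
\[
[\rho(X),\rho(Y)]=\rho([X,Y])+\res\bigl(q^p\tr(X'Y)\bigr).
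\]
\end{definition}

\begin{theorem}\label{thm:level}
The rule $\pi(x_{ij})=\rho(X_{ij})$ gives a bijection between the isomorphism classes of
\begin{enumerate}
\item irreducible representations $\rho$, of all levels;
\item finite-dimensional irreducible representations $\pi$ of $\boxtimes$.
\end{enumerate}
Moreover every finite-dimensional irreducible $T$-module is a $\boxtimes$-module.
\end{theorem}
\begin{proof}
Let $\pi$ be a finite-dimensional irreducible representation of $T$. By Theorem \ref{thm:central} and Schur's lemma, $K$ acts by scalars. By a {\it lift} of $X\in\slt(\cA)$ we mean an operator $\widetilde X=\pi(\xi)+\text{scalar}$, where $\psi(\xi)=X$. Lifts exist and are unique up to adding scalars. For $b\in\cA$ define lifts
\begin{equation}\label{eq:lift}
\rho(be)=\tfrac12[\widetilde h,\widetilde{be}],\qquad
\rho(bf)=-\tfrac12[\widetilde h,\widetilde{bf}],\qquad
\rho(bh)=[\rho(be),\rho(f)],
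\end{equation}
and extend linearly. The operator $\ad\widetilde h$ acts on these as $2,-2,0$. The scalar $\omega(X,Y)=[\rho(X),\rho(Y)]-\rho([X,Y])$ therefore vanishes on the pairs $(be,ce)$, $(bf,cf)$, $(bh,ce)$, $(bh,cf)$, since $\pm2$ and $\pm4$ are nonzero in $\F$.

Put $\varphi(b,c)=\omega(be,cf)$, so that $\varphi(b,1)=0$. The Jacobi identity gives
\[
\omega(dh,bch)=2\varphi(bd,c)-2\varphi(b,cd)\qquad(b,c,d\in\cA).
\]
Taking $c=1$, we see that $\varphi$ is antisymmetric and $\omega(bh,dh)=2\varphi(b,d)$. The identity then reads $\varphi(bd,c)=\varphi(b,cd)+\varphi(d,bc)$. Thus $b\mapsto\varphi(b,\cdot)$ is a derivation from $\cA$ to its dual. So $\varphi(b,c)=\theta(b'c)$, where $\theta=\varphi(t,\cdot)$, and $\omega(X,Y)=\theta(\tr X'Y)$.

The elements whose lifts are scalars form an ideal of finite codimension in $\slt(\cA)$. Since $\slt(\F)$ is simple, this ideal is $\slt(J)$ for a nonzero ideal $J$ of $\cA$ \cite[Section 4]{E}. By \eqref{eq:lift}, $\rho$ vanishes on $\slt(J)$, and hence $\theta(J)=0$. So $\theta(b)=\res(\kappa b)$ for a unique $\kappa\in\F(t)$ that is regular at $0,1$ and vanishes at $\infty$. We have $\theta(b')=\varphi(b,1)=0$ for all $b$, which forces $\kappa'=0$. Therefore $\kappa=q^p$ for some $q\in\F(t)$.

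Write $\pi(x_{ij})=\rho(X_{ij})+c_{ij}$, with $c_{ij}=-c_{ji}\in\F$. Relation (ii) is equivalent to
\[
2c_{ij}+2c_{jk}=\omega(X_{ij},X_{jk}).
\]
If $j\ne0$ then $X_{ij}$ or $X_{jk}$ is constant, so the right side is zero. These equations give $c_{12}=-c_{23}=c_{31}=-c_{12}$, and then all $c_{ij}=0$. For the equations with $j=0$ we compute
\[
\tr X_{03}'X_{01}=\frac4t,\qquad\tr X_{03}'X_{02}=\frac4{t-1},\qquad\tr X_{01}'X_{02}=\frac4{t-1}-\frac4t.
\]
By the residue theorem, $\theta(t^{-1})=-\kappa(0)$ and $\theta((t-1)^{-1})=-\kappa(1)$. So these equations hold exactly when $q(0)=q(1)=0$. Thus $\rho$ is a representation of level $q$, and $\pi(x_{ij})=\rho(X_{ij})$.

Conversely, let $\rho$ have level $q$. The last calculation shows that the $\rho(X_{ij})$ satisfy relations (i), (ii). To check (iii), put $X=X_{ij}$ and $Y=X_{k\ell}$. Then
\[
(\ad\rho(X))^3\rho(Y)-4[\rho(X),\rho(Y)]=\res\Bigl(q^p\tr\bigl(((\ad X)^2X'-4X')Y\bigr)\Bigr).
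\]
Since $X^2=1$, the matrices $X$ and $X'$ anticommute. So $(\ad X)^2X'=4X'$ and the right side vanishes. We obtain a representation $\pi$ of $\boxtimes$ for which $\pi(\xi)-\rho(\psi(\xi))$ is always a scalar. Hence $\pi$ and $\rho$ have the same invariant subspaces. Finally, $\rho$ satisfies \eqref{eq:lift}, so it is determined by $\pi$.
\end{proof}

\begin{note}\label{note:kernel}\rm
Let $q$ be a nonzero level, for instance $q=t(t-1)(t-a)^{-3}$ with $a\ne0,1$. The calculation above gives a homomorphism, lifting $\psi$, from $\boxtimes$ to the central extension of $\slt(\cA)$ with cocycle $\res(q^p\tr X'Y)$. Choose $b\in\cA$ with $\res(q^pb)\ne0$, and choose preimages in $\boxtimes$ of $th$ and $bh$. Their bracket is killed by $\psi$, but its image in the extension is $2\res(q^pb)\ne0$. So $\psi$ is not injective on $\boxtimes$.
\end{note}

\section{Local modules; preliminaries}

In Sections 5--7 we work at one point, with local coordinate $u$. Put $\cO=\F[[u]]$ and $\cK=\F((u))$, and let $\Res$ denote the coefficient of $u^{-1}$. Fix $q\in\cK$ and a positive multiple $m$ of $p$ such that $u^mq^p\in\cO$. Put
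\[
\Lambda=\cO/u^m\cO,\qquad R=\Mat_2(\Lambda),\qquad\g=\slt(\Lambda).
\]
Differentiation is well defined on $\Lambda$. The form $\omega(x,y)=\Res q^p\tr(x'y)$ on $R$ is alternating, vanishes when an argument is constant, and satisfies
\begin{equation}\label{eq:cyc}
\omega(xy,z)+\omega(yz,x)+\omega(zx,y)=0.
\end{equation}
Let $U$ be the associative algebra generated by symbols $\hat x$, linear in $x\in R$, subject to $[\hat x,\hat y]=\widehat{[x,y]}+\omega(x,y)$. We call an element of $R$ {\it pure} if it has the form $bs$ with $b\in\Lambda$ and $s\in\Mat_2(\F)$.

\begin{lemma}\label{lem:Z}
There is a function $\zeta:R\to\F$, vanishing on the pure elements, such that
\[
Z(x)=\hat x^{\,p}-\widehat{x^p}-\zeta(x)
\]
is central in $U$ and $p$-semilinear in $x$.
\end{lemma}
\begin{proof}
Put $Y(x)=\hat x^{\,p}-\widehat{x^p}$. From $(\ad x)^{p-1}y=\sum_ix^iyx^{p-1-i}$ we get $\omega(x,(\ad x)^{p-1}y)=\omega(x^p,y)$. Hence $Y(x)$ is central.

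By Jacobson's formula, $Y(x+y)-Y(x)-Y(y)$ is a scalar. It is a linear combination of terms $\omega(w,v)$, where $w\in\{x,y\}$ and $v$ is an iterated bracket of $p-1$ letters from $\{x,y\}$. If $x=bs$ and $y=cs$, then $v=0$. Suppose $x=bs_1$ and $y=bs_2$. For $2\times2$ matrices, each $[s_i,[s_1,s_2]]$ lies in the span of $1,s_1,s_2$. As $p-1$ is even, $v$ is a multiple of $b^{p-1}[s_1,s_2]$. Since $\tr(s_i[s_1,s_2])=0$, we again have $\omega(w,v)=0$.

So $Y(bs)$ is $p$-semilinear in each of $b$ and $s$. It extends to a $p$-semilinear map $Z$ on $R=\Lambda\otimes\Mat_2(\F)$, and $\zeta=Y-Z$ takes scalar values.
\end{proof}

We identify $\chi\in R^*$ with the element $\Theta\in u^{-m}\Mat_2(\cO)/\Mat_2(\cO)$ such that $\chi(x)=\Res\tr(\Theta x)$. Forms on $\g$ are identified with traceless $\Theta$, that is, they are extended by zero on the scalar matrices. Let $U_\chi(R)$ be the quotient of $U$ by the relations $Z(x)=\chi(x)^p$. For a Lie subalgebra $L\subseteq R$ closed under $p$th powers, let $U_\chi(L)$ be the subalgebra generated by the $\hat x$ with $x\in L$.

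The Poincar\'e--Birkhoff--Witt theorem applies as for ordinary reduced enveloping algebras \cite{Ja}. The algebra $U_\chi(L)$ is presented by the above relations for $x,y\in L$. The ordered monomials in a basis of $L$, with exponents less than $p$, form a basis for it. A nonzero $U_\chi(L)$-module determines $\chi|_L$.

\begin{definition}\label{def:gauge}\rm
For $g\in R^\times$ and $x\in R$ define
\[
\Theta^g=g^{-1}\Theta g+(q^p-q)g^{-1}g',\qquad\nabla x=(q^p-q)x'+[\Theta,x],
\]
both modulo $\Mat_2(\cO)$. Write $\chi^g$ for the form that corresponds to $\Theta^g$. This is a right action of $R^\times$, called the {\it gauge action}. Let $\Gamma$ be the stabilizer of $\chi$.
\end{definition}

Put $\gamma(w,x)=\Res\tr((\nabla w)x)$. Direct calculation gives
\begin{equation}\label{eq:gamma}
\chi^g(x)-\chi(x)=\gamma(g,xg^{-1}),\qquad\gamma(x,y)+\gamma(y,x)=\gamma(xy,1),\qquad\gamma(1,x)=0.
\end{equation}
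So $\Gamma$ is the group of units of the algebra $\ker\nabla$, and the orbit of $\chi$ has dimension equal to the rank of $\nabla$. Every unit of $\Lambda$ is a square, so each $g\in R^\times$ is a scalar matrix times an element of $SL_2(\Lambda)$. Taking traceless parts, we see that traceless $\Theta$ in the same orbit of $R^\times$ lie in the same orbit of $SL_2(\Lambda)$. We call such $\Theta$ {\it gauge equivalent}.

\begin{lemma}\label{lem:gauge}
For $g\in R^\times$, the map $\hat x\mapsto\widehat{gxg^{-1}}+\omega(g,xg^{-1})$ defines an automorphism $\tau_g$ of $U$. It induces an isomorphism $U_{\chi^g}(R)\to U_\chi(R)$.
\end{lemma}
\begin{proof}
We have $(gxg^{-1})'=g(x'+[g^{-1}g',x])g^{-1}$. From this one sees that $\tau_g$ preserves the relations of $U$. Also $\tau_{g_1g_2}=\tau_{g_1}\tau_{g_2}$. The constant matrices and the diagonal matrices generate $R^\times$. So it suffices to show, for $g$ of these two kinds, that $\tau_gZ(x)=\chi^g(x)^p$ in $U_\chi(R)$. We may take $x=bE_{ij}$, with $E_{ij}$ a matrix unit.

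If $g$ is constant, or if $g$ is diagonal and $i\ne j$, then $gxg^{-1}$ is pure and the terms involving $g'$ vanish. The claim is then clear. Suppose that $g$ is diagonal, $i=j$, and $\phi$ is the $(i,i)$-entry of $g$. Then
\[
\tau_gZ(x)=Z(x)+\bigl(\Res q^pb\,\phi'/\phi\bigr)^p-\Res(qb)^p\phi'/\phi .
\]
Cartier's formula says that $\Res c^p\phi'/\phi=(\Res c\,\phi'/\phi)^p$ for $c\in\cK$. (It suffices to check this when $c$ is a monomial and $\phi=1-\alpha u^n$.) Therefore $\tau_gZ(x)=Z(x)+(\Res(q^p-q)b\,\phi'/\phi)^p$, as required.
\end{proof}

Let $\Lambda_0=\{b\in\Lambda\mid q^pb'\in\cO\}$. It is the radical of the alternating form $\Res q^pb'c$, so its codimension is an even number $2n_0$. If $q$ has a pole of order $\ell\ge0$, then $2n_0=\ell(p-1)$.

\begin{lemma}\label{lem:heis}
Let $s$ be the identity matrix or $h$. The algebra $U_\chi(\Lambda s)$ has exactly $p$ irreducible modules, each of dimension $p^{n_0}$. They are distinguished by the scalar $\lambda$ by which $\hat s$ acts, which can be any root of $\lambda^p-\lambda=\chi(s)^p$.
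\end{lemma}
\begin{proof}
The space $\Lambda_0$ contains $1$ and all $p$th powers. On an irreducible module, $\widehat{bs}$ acts for $b\in\Lambda_0$ as a scalar $\nu(b)$, with $\nu(b)^p-\nu(b^p)=\chi(bs)^p$. This equation has $p$ linear solutions: $\nu(1)$ is any of the roots $\lambda$, and $\nu(b)=\sum_{i\ge0}\chi(b^{p^i}s)^{1/p^i}$ for nilpotent $b$. For each solution, the corresponding quotient of $U_\chi(\Lambda s)$ is a Weyl algebra on $2n_0$ generators whose $p$th powers are set equal to scalars. This is a matrix algebra of size $p^{n_0}$.
\end{proof}

\section{Local modules; reduction to a semisimple subalgebra}

We now construct the irreducible $U_\chi(R)$-modules by induction from an associative subalgebra. In this section, subalgebras and ideals are understood in the associative sense.

Let $Q$ be a unital subalgebra of $R$, let $I$ be a nilpotent ideal of $Q$, and let $\mu\in I^*$. Whenever $[x,y]\in I$, put
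\[
\beta_\mu(x,y)=\mu([x,y])+\omega(x,y).
\]
This satisfies \eqref{eq:cyc} whenever all three terms are defined.

\begin{lemma}\label{lem:mu}
The algebra $U_\chi(I)$ has at most one module of dimension $1$. If $\mu$ is such a module and $g\in Q^\times$, then $g$ fixes $\chi|_I$ if and only if $\beta_\mu(g,I)=0$.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{eq:mu}
\mu(y)^p-\mu(y^p)=\chi(y)^p+\zeta(y)\qquad(y\in I).
\end{equation}
Since $I$ is nilpotent, $\mu$ and $\chi|_I$ determine each other. By Lemma \ref{lem:gauge}, the map $\mu\tau_g:y\mapsto\mu(y)+\beta_\mu(g,yg^{-1})$ is a module for $U_{\chi^g}(I)$. The result follows.
\end{proof}

\begin{definition}\label{def:adm}\rm
The triple $(Q,I,\mu)$ is {\it admissible} for $\chi$ if the following hold.
\begin{enumerate}
\item[(A1)] $\mu$ is a $U_\chi(I)$-module, and $\beta_\mu(Q,I)=0$.
\item[(A2)] Induction gives a bijection from the irreducible $U_\chi(Q)$-modules on which $I$ acts by $\mu$ to the irreducible $U_\chi(R)$-modules, up to isomorphism.
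\item[(A3)] $\Gamma\subseteq Q^\times$, and the orbit of $\chi$ under $1+I$ consists of all the forms that agree with $\chi$ on $Q$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:red}
There is an admissible triple with $I=\rad Q$. If $\Theta=u^{-1}\Theta_0$ with $\Theta_0$ constant, then we may take $Q\supseteq\Mat_2(\F)$ and $\mu=0$, with $Q$ independent of $\Theta_0$.
\end{proposition}
\begin{proof}
The triple $(R,0,0)$ is admissible. Given an admissible triple with $I\ne\rad Q$, we construct another, $(Q_1,I_1,\mu_1)$, with $\dim I_1>\dim I$. Choose an ideal $I_1$ of $Q$ that is minimal subject to $I\subsetneq I_1\subseteq\rad Q$. Then $\rad Q$ annihilates $I_1/I$ on both sides. In particular $I_1^2\subseteq I$.

\medskip\noindent{\it Step 1: $\beta_\mu$ vanishes on $I_1\times I_1$.}
Let $y,w\in I_1$ and $x\in Q$. By (A1) we have $\beta_\mu(yw,x)=\beta_\mu(wy,x)=0$. So \eqref{eq:cyc} gives
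\[
\beta_\mu(xy,w)=\beta_\mu(y,wx),\qquad\beta_\mu(yx,w)=\beta_\mu(y,xw).
\]
Hence the radical of $\beta_\mu$ on $I_1$ is an ideal of $Q$ containing $I$. By minimality, it suffices to find an element of this radical outside $I$.

The irreducible bimodule $I_1/I$ is isomorphic to $\mathrm{Hom}_\F(N_2,N_1)$ for irreducible $Q$-modules $N_1,N_2$. Choose primitive idempotents $\epsilon_i\in Q$ with $\epsilon_iN_i\ne0$, taking $\epsilon_1=\epsilon_2$ if $N_1\cong N_2$. Pick $y\in\epsilon_1I_1\epsilon_2$ outside $I$. For $w\in I_1$, the element $\epsilon_2w\epsilon_1$ lies in $I$ if $N_1\not\cong N_2$, and in $\F y+I$ otherwise. In both cases $\beta_\mu(y,w)=\beta_\mu(y,\epsilon_2w\epsilon_1)=0$.

\medskip\noindent{\it Step 2: the new triple satisfies (A1) and (A2).}
Let $M$ be an irreducible $U_\chi(Q)$-module on which $I$ acts by $\mu$; one exists by (A2). By Step 1 the elements of $I_1$ commute on $M$, so they have a common eigenvector. Its eigenvalue $\mu_1\in I_1^*$ extends $\mu$, and is independent of all choices by Lemma \ref{lem:mu}. Put $\beta=\beta_{\mu_1}$ and
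\[
Q_1=\{x\in Q\mid\beta(x,I_1)=0\}.
\]
By \eqref{eq:cyc} this is a unital subalgebra, and it contains $I_1$. So (A1) holds.

Choose a basis $x_1,\dots,x_n$ for a complement of $Q_1$ in $Q$, and choose $y_1,\dots,y_n\in I_1$ with $\beta(y_j,x_i)=\delta_{ij}$. For $y\in I_1$ put $\bar y=\hat y-\mu_1(y)$, so that
\begin{equation}\label{eq:bar}
[\bar y,\hat x]=\overline{[y,x]}+\beta(y,x)\qquad(x\in Q).
\end{equation}
Let $M_1$ be an irreducible $U_\chi(Q_1)$-module on which $I_1$ acts by $\mu_1$. Filter the induced $U_\chi(Q)$-module by degree in the $\hat x_i$. The associated graded space is $\F[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)\otimes M_1$. By \eqref{eq:bar} and induction on the degree, each $\bar y$ lowers the degree, and $\bar y_j$ acts on the graded space as $\partial/\partial x_j$.

It follows that the $\mu_1$-eigenspace of the induced module is exactly $1\otimes M_1$, and that every nonzero submodule meets this eigenspace. So the induced module is irreducible and determines $M_1$. The ideal $I$ acts on it by $\mu$, since the $\mu$-eigenspace is a submodule by \eqref{eq:bar}. Conversely, the $\mu_1$-eigenspace of $M$ is a nonzero $U_\chi(Q_1)$-module. If $M_1$ is an irreducible submodule of it, then $M$ is a quotient of the module induced from $M_1$, and so equals that module. This proves (A2).

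\medskip\noindent{\it Step 3: the new triple satisfies (A3).}
By Lemma \ref{lem:mu}, the stabilizer of $\chi|_{I_1}$ in $Q^\times$ is $Q_1^\times$. In particular $\Gamma\subseteq Q_1^\times$. By \eqref{eq:gamma}, this stabilizer consists of the units $g$ with $\gamma(g,I_1)=0$. Every element of $Q$ is a unit plus a scalar, so
\begin{equation}\label{eq:Q1}
Q_1=\{x\in Q\mid\gamma(x,I_1)=0\}.
\end{equation}

Let $y\in I_1$ and $g=1+y$. For $x\in Q_1$, the element $\tau_g(\hat x)-\hat x=[\hat y,\widehat{xg^{-1}}]$ acts as zero on $M_1$. So $M_1$ is also a module for $U_{\chi^g}(Q_1)$, and therefore $\chi^g=\chi$ on $Q_1$. By \eqref{eq:gamma} we get $\gamma(I_1,Q_1)=0$. This has two consequences for $x\in Q$:
\[
\chi^g(x)-\chi(x)=\gamma(y,x),\qquad\gamma(y,x)=-\gamma(x,y).
\]
The first holds because $xg^{-1}-x\in Q_1$, and the second because $\gamma(xy,1)=0$. In view of \eqref{eq:Q1}, as $y$ varies, $(\chi^g-\chi)|_Q$ runs through all the forms on $Q$ that vanish on $Q_1$.

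Now let $\chi_1$ agree with $\chi$ on $Q_1$. Choose $g\in1+I_1$ with $\chi^g=\chi_1$ on $Q$. Then $\chi_1^{g^{-1}}$ agrees with $\chi$ on $Q$, so it lies in the orbit of $\chi$ under $1+I$. This proves (A3).

\medskip
The process stops when $I=\rad Q$. Finally, suppose that $\Theta=u^{-1}\Theta_0$ and $Q\supseteq\Mat_2(\F)$. Then $I_1=\Mat_2(\mathfrak b)$ for some $\mathfrak b\subseteq u\Lambda$, and $\chi(I_1)=0$. Applying \eqref{eq:mu} to pure elements, we find $\mu_1=0$. Hence $Q_1=\{x\in Q\mid\omega(x,I_1)=0\}$, which contains $\Mat_2(\F)$ and does not depend on $\Theta_0$.
\end{proof}

Take a triple as in Proposition \ref{prop:red}. By the Wedderburn--Malcev theorem, $Q=S\oplus I$, where $S$ is conjugate in $R$ to one of $\F$, the algebra $D$ of constant diagonal matrices, or $\Mat_2(\F)$. The conjugating matrix can be taken in $SL_2(\Lambda)$. After a gauge transformation we may therefore assume that $S$ is one of these three algebras. Then $U_\chi(S)$ is the ordinary reduced enveloping algebra of $S$.

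\begin{corollary}\label{cor:red}
Let $n=\dim R/Q$, and let $\delta$ be the dimension of the $S^\times$-orbit of $\chi|_S$.
\begin{enumerate}
\item The irreducible $U_\chi(S)$-modules correspond bijectively to the irreducible $U_\chi(R)$-modules: let $I$ act by $\mu$, and induce from $Q$. Dimensions are multiplied by $p^n$.
\item The rank of $\nabla$ on $R$ is $2n+\delta$.
\item The image of $\Gamma$ in $S^\times$ fixes $\chi|_S$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) follows from (A1) and (A2). We have $Q^\times=(1+I)S^\times$. The group $1+I$ fixes $\chi|_Q$ by (A3), which gives (iii). Also by (A3), the $Q^\times$-orbit of $\chi$ consists of all the forms whose restriction to $Q$ lies in the $S^\times$-orbit of $\chi|_Q$. The group $S^\times$ fixes $\chi|_I$ by Lemma \ref{lem:mu}. So the $Q^\times$-orbit has dimension $n+\delta$. Since $\Gamma\subseteq Q^\times$, the $R^\times$-orbit has dimension $2n+\delta$.
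\end{proof}

\section{Local modules; the four types}

We return to $\g$, so that $\Theta$ is traceless from now on.

\begin{definition}\label{def:types}\rm
We call $\Theta$
\begin{enumerate}
\item {\it flat} if it is gauge equivalent to $0$;
\item {\it exceptional} if it is gauge equivalent to $u^{-1}e$;
\item {\it split} if it is gauge equivalent to a diagonal matrix and is not flat;
\item {\it rigid} in all other cases.
\end{enumerate}
Let $2r$ be the rank of $\nabla:\slt(\cO)\to\slt(\cK)/\slt(\cO)$. The type and the number $r$ are gauge invariant, and do not depend on $m$.
\end{definition}

We use the classical description of the irreducible $\slt(\F)$-modules for $p>2$ \cite[Section 5]{Ja}. Those with $p$-character zero are $V_0,\dots,V_{p-1}$, where $\dim V_d=d+1$. For a nonzero semisimple $p$-character there are $p$ of them, and for a nonzero nilpotent $p$-character there are $(p+1)/2$; all of these have dimension $p$. We view $\slt(\F)$-modules as $\g$-modules by setting $u=0$.

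\begin{theorem}\label{thm:local}
The four types are mutually exclusive, and the irreducible $U_\chi(\g)$-modules are as follows.
\begin{center}
\begin{tabular}{c|c|c}
{\rm type}&{\rm number of modules}&{\rm dimensions}\\ \hline\hline
{\rm flat}&$p$&$p^r,\,2p^r,\,\dots,\,p\cdot p^r$\\
{\rm exceptional}&$(p+1)/2$&$p^r$\\
{\rm split}&$p$&$p^r$\\
{\rm rigid}&$1$&$p^r$
\end{tabular}
\end{center}
In the flat case the modules are $W\otimes V_d$ for $0\le d\le p-1$, where $W$ is the one of dimension $p^r$.
\end{theorem}
\begin{proof}
We have $U_\chi(R)=U_\chi(\g)\otimes U_\chi(\Lambda1)$. By Lemma \ref{lem:heis}, each irreducible $U_\chi(\g)$-module gives $p$ irreducible $U_\chi(R)$-modules, of $p^{n_0}$ times its dimension. If $q$ has a pole, then $(q^p-q)/q^p$ is a unit of $\cO$. So in all cases $\nabla$ has rank $2n_0$ on $\Lambda1$, and Corollary \ref{cor:red}(ii) gives $r=n-n_0+\delta/2$.

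When $S=\Mat_2(\F)$, write $\chi(s)=\tr(\Theta_0s)$ for $s\in S$, with $\Theta_0\in\slt(\F)$. Corollary \ref{cor:red}(i) yields the following table for $U_\chi(\g)$.
\begin{center}
\begin{tabular}{c|l|c|c|c}
case&$S$&$\delta$&number&dimensions\\ \hline\hline
1&$\F$&0&1&$p^r$\\
2&$D$&0&$p$&$p^r$\\
3&$\Mat_2(\F)$, $\Theta_0\ne0$ semisimple&2&$p$&$p^r$\\
4&$\Mat_2(\F)$, $\Theta_0\ne0$ nilpotent&2&$(p+1)/2$&$p^r$\\
5&$\Mat_2(\F)$, $\Theta_0=0$&0&$p$&$p^r,\dots,p\cdot p^r$
\end{tabular}
\end{center}
It remains to match the cases with the types.

In case 2, the off-diagonal parts of $Q$ lie in $[D,I]$. So $\mu$ vanishes on them by (A1), and $\chi$ vanishes on them by \eqref{eq:mu}. Thus $\chi$ agrees on $Q$ with its diagonal part. By (A3), $\Theta$ is gauge equivalent to a diagonal matrix.

In cases 3--5 we have $I=\Mat_2(\mathfrak b)$, with $\mathfrak b\subseteq u\Lambda$. By (A1), $\mu$ vanishes on $\slt(\mathfrak b)=[S,I]$. Applying \eqref{eq:mu} to pure elements, we see that $\chi$ also vanishes there. As $\Theta$ is traceless, $\chi(I)=0$. By (A3), $\Theta$ is gauge equivalent to $u^{-1}\Theta_0$.

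Conversely, by the last sentence of Proposition \ref{prop:red}, the character $\Theta=0$ falls under case 5 and $\Theta=u^{-1}e$ falls under case 4. The numbers and dimensions of the modules are gauge invariant, and they distinguish cases 4 and 5 from each other and from the rest. So case 5 is the flat case, case 4 is the exceptional case, and cases 2, 3 are split.

A diagonal $\Theta$ is fixed by the noncentral involution $h\in R^\times$. In cases 1 and 4, Corollary \ref{cor:red}(iii) shows that every element of $\Gamma$ is a scalar times a unipotent element. Since $p$ is odd, $\Gamma$ then has no noncentral involution. So case 4 is not split, and case 1 is the rigid case.

For the last assertion, first let $\Theta=u^{-1}\Theta_0$, and take $Q\supseteq\Mat_2(\F)$ and $\mu=0$. Let $E$ be an irreducible $\slt(\F)$-module with $p$-character $\Theta_0$, on which we let the scalar matrices act as zero. Write $\mathrm{Ind}$ for induction from $Q$, with the appropriate character. The $U_\chi(R)$-module $(\mathrm{Ind}\,V_0)\otimes E$ contains the $Q$-submodule $1\otimes E$. So it receives a nonzero map from the irreducible module $\mathrm{Ind}\,E$, which has the same dimension. Hence
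\begin{equation}\label{eq:tensor}
\mathrm{Ind}\,E\cong(\mathrm{Ind}\,V_0)\otimes E.
\end{equation}
Removing the common tensor factor for $\Lambda1$, we obtain the assertion for $\Theta=0$. Twisting $W\otimes V_d$ by $\tau_g$ twists $W$ by $\tau_g$ and twists $V_d$ by $g(0)\in SL_2(\F)$. The latter does not change the isomorphism class of $V_d$. So the assertion holds for every flat $\Theta$.
\end{proof}

The modules of exceptional and split type can be labelled as follows.

\begin{proposition}\label{prop:labels}
\begin{enumerate}
\item For $\Theta=u^{-1}e$, the irreducible $U_\chi(\g)$-modules are the $W\otimes E$. Here $W$ is the module of least dimension for $\Theta=0$, and $E$ runs through the irreducible $\slt(\F)$-modules with $p$-character $\tr(e\,\cdot)$.
\item Let $\Theta$ be diagonal. For each root $\lambda$ of $\lambda^p-\lambda=\chi(h)^p$, take the module for $\Lambda h$ from Lemma \ref{lem:heis}, let $\Lambda e$ act on it as zero, and induce to a $U_\chi(\g)$-module $M(\lambda)$. Then $M(\lambda)$ has a unique irreducible quotient, and these quotients are the $p$ irreducible $U_\chi(\g)$-modules.
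\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) follows from \eqref{eq:tensor}. For (ii), the elements of $\Lambda e$ act as commuting nilpotent operators. Their common kernel in an irreducible module is nonzero and stable under $\Lambda h$. So each irreducible module is a quotient of some $M(\lambda)$. The ideal $\mathfrak n$ of $U_\chi(\Lambda f)$ generated by $\Lambda f$ is nilpotent, and $M(\lambda)/\mathfrak nM(\lambda)$ is irreducible under $\Lambda h$. By Nakayama's lemma, every proper submodule of $M(\lambda)$ lies in $\mathfrak nM(\lambda)$. So the irreducible quotient is unique. The $p$ quotients are distinct by Theorem \ref{thm:local}.
\end{proof}

\section{Finite-dimensional irreducible $\boxtimes$-modules; the classification}

We now assemble the local results. At a point $a\in\F\backslash\{0,1\}$ we use the coordinate $u=t-a$. An element $\Theta\in\slt(\F(t))/\slt(\cA)$ is the same thing as a family of polar parts at these points, almost all zero.

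Let $V$ be a finite-dimensional irreducible $\boxtimes$-module, and let $\rho$ be the corresponding representation, of level $q$. Choose a finite set $\Sigma\subseteq\F\backslash\{0,1\}$ containing the poles of $q$, and a large multiple $m$ of $p$, such that $\rho$ factors through
\[
\bigoplus_{a\in\Sigma}\slt\bigl(\F[t]/(t-a)^m\bigr).
\]
The cocycle is the sum of the local cocycles of Section 5, so the summands commute on $V$. Since $\F$ is algebraically closed,
\begin{equation}\label{eq:factor}
V\cong\bigotimes_{a\in\Sigma}V^{(a)},
\end{equation}
where the $V^{(a)}$ are irreducible local modules, unique up to isomorphism. For $a\notin\Sigma$ we let $V^{(a)}$ be trivial. By Lemma \ref{lem:Z} and Schur's lemma, each $V^{(a)}$ is a $U_\chi(\g)$-module for a unique $\chi$. The corresponding polar parts define an element $\Theta$, which is characterized by
\begin{equation}\label{eq:pchar}
\rho(bs)^p-\rho(b^ps^p)=\bigl(\res\,b\tr(\Theta s)\bigr)^p\qquad(b\in\cA,\ s\in\slt(\F)).
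\end{equation}

\begin{definition}\rm
We call $\Theta$ the {\it $p$-character} of $V$. For any level $q$ and any $\Theta\in\slt(\F(t))/\slt(\cA)$, the {\it type} of a point $a\in\F\backslash\{0,1\}$ is the type of the polar part of $\Theta$ at $a$, as in Definition \ref{def:types}. We let $r(q,\Theta)$ be the sum of the local numbers $r$.
\end{definition}

If neither $q$ nor $\Theta$ has a pole at $a$, then $a$ is flat and $r=0$ there. By the Chinese remainder theorem, $2r(q,\Theta)$ is the rank of the map displayed in the introduction. As in \cite{IT}, we write $V_d(a)$ for the $\boxtimes$-module on which $x_{ij}$ acts as $X_{ij}(a)$ acts on $V_d$.

\begin{theorem}\label{thm:main}
Let $\F$ be algebraically closed of characteristic $p>2$. Every finite-dimensional irreducible $\boxtimes$-module has a unique level $q$ and $p$-character $\Theta$. Conversely, let $q$ be any level, and let $\Theta\in\slt(\F(t))/\slt(\cA)$ be arbitrary. Suppose that there are $n_s$ split points and $n_e$ exceptional points. Then the following hold, up to isomorphism.
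\begin{enumerate}
\item Among the irreducible modules with invariants $(q,\Theta)$, exactly $p^{n_s}\bigl((p+1)/2\bigr)^{n_e}$ have dimension $p^{r(q,\Theta)}$.
\item The irreducible modules with invariants $(q,\Theta)$ are precisely the products
\[
W\otimes V_{d_1}(a_1)\otimes\cdots\otimes V_{d_N}(a_N),
\]
where $W$ is a module from {\rm(i)}, $N\ge0$, the $a_i$ are distinct flat points, and $1\le d_i\le p-1$.
\item The product determines $W$ and the set $\{(a_1,d_1),\dots,(a_N,d_N)\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Uniqueness of $(q,\Theta)$ follows from Theorem \ref{thm:level} and \eqref{eq:pchar}. Now fix $(q,\Theta)$. Theorem \ref{thm:local} lists the local modules at each point. The list does not depend on $m$: increasing $m$ carries it injectively into a list of the same length. Choose a module from the list at each point, trivial for almost all points. The tensor product is an irreducible representation of level $q$, because $\slt(\cA)$ maps onto each finite sum of the local algebras. By Theorem \ref{thm:level} and \eqref{eq:factor}, this gives each irreducible $\boxtimes$-module with invariants $(q,\Theta)$ exactly once.

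The product has dimension $p^{r(q,\Theta)}$ precisely when we choose $d=0$ at every flat point. This proves (i). The correspondence in Theorem \ref{thm:level} respects tensor products, with the levels adding. So (ii) and (iii) follow from the last sentence of Theorem \ref{thm:local}.
\end{proof}

\begin{corollary}\label{cor:dim}
No prime greater than $p$ divides the dimension of a finite-dimensional irreducible $\boxtimes$-module.
\end{corollary}
\begin{proof}
The dimension is $p^{r(q,\Theta)}\prod_i(d_i+1)$, and $d_i+1\le p$.
\end{proof}

\begin{example}\rm
Let $q=0$, and let $\Theta$ have a pole of order $n\ge1$ at $a$. The gauge action is conjugation. The matrix $u^n\Theta$ is cyclic, so $r=n$ at $a$. If the leading coefficient is semisimple, then $a$ is split, by Hensel's lemma. If it is nilpotent, then $a$ is exceptional for $n=1$ and rigid for $n\ge2$.

Next let $\Theta=0$ and let $q$ be arbitrary. Every point is flat, and a pole of $q$ of order $\ell$ contributes $3n_0=3\ell(p-1)/2$ to $r$. So there is a unique smallest module, of dimension $p^{3(p-1)\deg(q)/2}$. For $q\ne0$, none of these $\boxtimes$-modules comes from an $\slt(\cA)$-module.
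\end{example}

\section{Finite-dimensional irreducible $\boxtimes$-modules; the dual space and the group $G$}

In this section we determine how much of \cite[Sections 15, 17, 18]{IT} remains true in characteristic $p$. For $V$ as in Theorem \ref{thm:main}(ii), define the {\it Drinfel'd polynomial} by the product formula of \cite[Theorem 17.6]{IT}:
\[
P_V=\prod_{i=1}^N(1-a_i\lambda)^{d_i}.
\]
Let $\mathcal P$ be the set of polynomials in $\F[\lambda]$ that have constant coefficient $1$, do not vanish at $1$, and have no root of multiplicity $p$ or more.

\begin{theorem}
For a finite-dimensional irreducible $\boxtimes$-module $V$, the following are equivalent:
\begin{enumerate}
\item $V\cong V^*$;
\item $q=0$ and $\Theta=0$;
\item $V$ is a tensor product, possibly empty, of modules $V_d(a)$ with $1\le d\le p-1$.
\end{enumerate}
The map $V\mapsto P_V$ is a bijection from the isomorphism classes of these modules to $\mathcal P$.
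\end{theorem}
\begin{proof}
The dual module corresponds to $-\rho^{t}$, which has invariants $(-q,-\Theta)$. So (i) implies (ii). If (ii) holds, then all points are flat and $W$ is trivial. Theorem \ref{thm:main} then gives (iii) and the last assertion. Finally (iii) implies (i), since each $V_d$ is self-dual.
\end{proof}

The group $S_4$ acts on $\boxtimes$ by permuting the indices. Let $G$ be its normal subgroup of order $4$. We call $V$ {\it $G$-invariant} if twisting by any element of $G$ gives an isomorphic module.

\begin{theorem}
For each level $q$ there is a $p$-character $\Theta_q$ such that an irreducible module of level $q$ is $G$-invariant if and only if its $p$-character is $\Theta_q$. The map $V\mapsto(q,P_V)$ is a bijection from the isomorphism classes of $G$-invariant finite-dimensional irreducible modules to $\{\text{levels}\}\times\mathcal P$.
\end{theorem}
\begin{proof}
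The matrices
\[
g_1=\begin{pmatrix}0&1\\t&0\end{pmatrix},\qquad g_2=\begin{pmatrix}-1&1\\-t&1\end{pmatrix}
\]
anticommute and satisfy $g_1^2=t$, $g_2^2=1-t$. They permute the lines spanned by the $z_i$ as $(0,2)(1,3)$ and $(0,1)(2,3)$. So each $\sigma\in G$ acts on the $X_{ij}$ as conjugation by some $g\in\{1,g_1,g_2,g_1g_2\}$.

The map $X\mapsto\rho(gXg^{-1})+\res(q^p\tr g^{-1}g'X)$ is a representation of level $q$. It consists of lifts for $V$ twisted via $\sigma$, so by \eqref{eq:lift} it is the representation attached to that module. Thus twisting applies $\tau_g$ to each local factor. By Lemma \ref{lem:gauge}, it replaces $\Theta$ by the traceless part of $g^{-1}\Theta g+(q^p-q)g^{-1}g'$.

This is an affine action of $G$ on $\slt(\F(t))/\slt(\cA)$. It has a fixed point $\Theta_q$, since $4\ne0$ in $\F$. The matrices $g_1,g_2,g_1g_2$ form an $\cA$-basis of $\slt(\cA)$, on which $G$ acts through its three nontrivial characters. So the fixed point is unique, and a $G$-invariant module of level $q$ has $p$-character $\Theta_q$.

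Fix a point $a$. The matrices $g_i/\sqrt{\det g_i}\in SL_2(\Lambda)$ fix the polar part of $\Theta_q$ at $a$. So they lie in the algebra $\ker\nabla$, where they generate a copy of $\Mat_2(\F)$. By the Wedderburn--Malcev theorem, after a gauge transformation this copy consists of the constant matrices. The transformed polar part is then traceless and commutes with $\Mat_2(\F)$, so it is zero. Hence every point is flat for $(q,\Theta_q)$.

By Theorem \ref{thm:local}, a module with invariants $(q,\Theta_q)$ is now determined by the dimensions of its local factors. Twisting preserves these dimensions, so the module is $G$-invariant. The bijection follows from Theorem \ref{thm:main}.
\end{proof}

\section{Finite-dimensional irreducible $\boxtimes$-modules; characteristic $2$}

In this section $p=2$. We show that the classification problem is then of a different nature. Let $\cF$ be the free associative algebra on three generators $C,C_1,C_2$.

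\begin{theorem}
There is an injection $W\mapsto V_W$ from the isomorphism classes of finite-dimensional irreducible $\cF$-modules to those of finite-dimensional irreducible $\boxtimes$-modules. It satisfies $\dim V_W=j\dim W$ for some $1\le j\le16$ depending on $W$. In particular, every prime divides the dimension of some irreducible $\boxtimes$-module.
\end{theorem}
\begin{proof}
Define derivations $\partial_1,\partial_2$ of $\cF$ by
\[
\partial_1:\ C\mapsto C_1,\ \ C_1\mapsto0,\ \ C_2\mapsto C^2,\qquad\qquad
\partial_2:\ C\mapsto C_2,\ \ C_1\mapsto C^2,\ \ C_2\mapsto0.
\]
Evaluating on the generators, we find $[\partial_1,\partial_2]=\ad C$. So $\partial_2$ extends to a derivation of the Ore extension $\cF[A;\partial_1]$ with $\partial_2(A)=C$. Let $\mathcal D=\cF[A;\partial_1][B;\partial_2]$. In $\mathcal D$ we have
\[
[A,B]=C,\quad[A,C]=C_1,\quad[B,C]=C_2,\quad[A,C_1]=[B,C_2]=0.
\]
Thus $A,B$ generate $\mathcal D$, and $(\ad A)^3B=(\ad B)^3A=0$. Send $x_{01},x_{10}$ to $A$, send $x_{23},x_{32}$ to $B$, and send the other generators to $0$. Since $p=2$, the relations of Definition \ref{def:tet} hold. So $\mathcal D$ is a quotient of the enveloping algebra of $\boxtimes$.

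The elements $A^4$ and $B^4$ are central, because $\ad(A^4)=(\ad A)^4$ kills $A$ and $B$, and similarly for $B$. The quotient $\overline{\mathcal D}=\mathcal D/(A^4,B^4)$ is a free right $\cF$-module with basis $A^iB^j$ ($0\le i,j\le3$). Let $W$ be a finite-dimensional irreducible $\cF$-module. Filtering by $i+j$, we see that $\overline{\mathcal D}\otimes_{\cF}W$ has $16$ composition factors as an $\cF$-module, each isomorphic to $W$. Let $V_W$ be an irreducible quotient of this $\mathcal D$-module. Its dimension is as stated, and its restriction to $\cF$ determines $W$. The last assertion holds because $\cF$ has irreducible modules of every positive dimension.
\end{proof}

\section{Suggestions for further research}

We close with three questions for odd $p$ that are not settled above.

\begin{problem}\rm
Determine the kernel of $\psi$ on $\boxtimes$. By Theorem \ref{thm:central} it acts centrally on all finite-dimensional modules. For which $p$ is it central in $\boxtimes$?
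\end{problem}

\begin{problem}\rm
Find the modules in Theorem \ref{thm:main} on which every $x_{ij}$ is diagonalizable. Decide when a pair $x_{ij},x_{k\ell}$ of opposite generators acts as a tridiagonal pair.
\end{problem}

\begin{problem}\rm
Extend Theorem \ref{thm:local} from $\slt$ to the other classical simple Lie algebras.
\end{problem}

\end{document}
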